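\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[On the Crystallization of Space-Time]{On the Crystallization of Space-Time in \\ Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{{\mathscr{F}}}
\newcommand{\D}{{\mathscr{D}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\I}{{\mathfrak{I}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We prove that the minimizers of the causal variational principle on the sphere crystallize. As the light cones become narrow, every minimizing measure approaches the counting measure of a triangular lattice near all but a vanishing fraction of the points. In dimensions $8$ and $24$ the same holds with the $E_8$ and the Leech lattice. For the limiting Lagrangian in the plane, we solve the inner variational principle exactly on lattice polygons, cylinders and tori, and we find the optimal solutions of the initial value problem. Finally, the infimum of the causal action on a two-dimensional Hilbert space is shown to be $1/8$. This disproves the conjecture that two-dimensional discrete Dirac spheres are asymptotically minimizing.
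\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the theory of causal fermion systems, space-time is obtained by solving a variational problem (see the textbook~\cite{intro}). In the compact setting of~\cite{continuum, support}, one is given a compact metric space~$\F$ and a continuous symmetric {\em Lagrangian} $\L \geq 0$, and one minimizes the {\em action}
\beq \label{Sdef}
\Sact[\rho] = \iint_{\F \times \F} \L(x,y)\: d\rho(x)\, d\rho(y)
\eeq
among all Borel probability measures. {\em Space-time} is the support~$M$ of a minimizer. The approach rests on the expectation that minimizing the action produces a space-time which is discrete on a small scale and has a regular geometry. To our knowledge, this has not been proven in any case where the Lagrangian comes from the causal action principle, the dimension is larger than one, and the number of space-time points tends to infinity.

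The basic test case is the {\em causal variational principle on the sphere}. It arises from the causal action principle for two particles in spin dimension one by prescribing the eigenvalues of the operators (see Section~\ref{sec-free}). Measuring lengths in units of the size of the light cone, $\F$ is the sphere $\Sigma_\tau \subset \R^{d+1}$ of radius~$\tau/2$ with $d=2$, and the Lagrangian is
\beq \label{Ltau}
\L_\tau(x,y) = \Big(1- \frac{|x-y|^2}{\tau^2} \Big) \big(1-|x-y|^2 \big)_+ \:.
\eeq
Replacing the Pauli matrices by Clifford generators gives the same Lagrangian for larger~$d$. We denote the minimal action by~$\Sact_{\min}(\tau)$. For~$d=2$, Finster and Schiefeneder~\cite{support} observed numerically a relation to the Tammes packing problem and gave upper and lower bounds for~$\Sact_{\min}$. The dimension of~$M$ is estimated in~\cite{sphere}, and in~\cite{bilyk} the octahedron and the icosahedron are shown to be minimizers for one value of~$\tau$ each. As~$\tau \to \infty$, the Lagrangian tends to
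\beq \label{Lflat}
\L(x,y) = \big(1- \dist(x,y)^2 \big)_+ \:.
\eeq
From now on, $\L$ always denotes this function.

A closely related question is whether a part of space-time determines the rest. Finster and Grotz~\cite{cauchy} formulated it as follows. On a compact set~$\I$, the {\em inner variational principle} is to minimize
\beq \label{SI}
\Sact_\I[\rho, \phi] = \iint_{\I \times \I} \L(x,y)\: d\rho(x)\, d\rho(y) + 2 \int_\I (\phi-1)\: d\rho
\eeq
among all finite positive Borel measures. Here the {\em external potential} $\phi \geq 0$ is bounded and lower semi-continuous. A pair~$(\rho, \phi)$ solves the {\em initial value problem} with initial data~$\rho_0$ if~$\rho$ minimizes~$\Sact_\I[\,.\,,\phi]$ and~$\rho \geq \rho_0$. Optimal solutions are singled out by minimizing the action (problem~(A) in~\cite{cauchy}), by maximizing the volume~$\rho(\I)$ (problem~(C)), or by maximizing the action among the solutions of maximal volume (problem~(D)). The uniqueness criteria in~\cite[Section~4]{cauchy} require a positive definite Lagrangian. They do not apply to~\eqref{Lflat} on a planar domain, because on a small disc this kernel has finite rank. The hyperbolic theory in~\cite{linhyp} concerns the linearized equations.

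Our first result solves the nonlinear problem for~\eqref{Lflat} on the following domains.

\begin{Def} \label{def-flat}
A {\bf{flat domain}} is a compact quotient~$\I=K/\Gamma$, where~$K \subset \R^2$ is closed and convex with non-empty interior, and~$\Gamma$ is a (possibly trivial) group of translations of~$K$ whose non-zero elements have length larger than two. Thus~$\I$ is a convex body, a cylinder or a torus. In terms of its area~$A$, boundary length~$P$ and Euler characteristic~$\chi$, we set
\[ N(\I) = \frac{2}{\sqrt{3}}\, A + \frac{P}{2} + \chi \:. \]
A {\bf{crystal}} in~$\I$ is the counting measure of~$(K \cap \Lambda)/\Gamma$, where~$\Lambda$ is the vertex set of a $\Gamma$-invariant regular tiling of the plane by unit equilateral triangles, and~$K$ is a union of tiles.
\end{Def}

\begin{Thm} \label{thm-flat}
Let~$\I$ be a flat domain.
\begin{itemize}
\item[(i)] For all~$\rho$ and~$\phi$ we have~$\Sact_\I[\rho, \phi] \geq -N(\I)$. Equality holds if and only if~$\rho$ is a crystal and~$\phi$ vanishes on its support.
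\item[(ii)] Suppose that~$\rho_0$ is bounded from above by a crystal. Then the solutions of each of the problems~{\rm (A)}, {\rm (C)} and~{\rm (D)} are precisely the pairs~$(\rho, \phi)$ in which~$\rho \geq \rho_0$ is a crystal and~$\phi|_{\supp \rho}=0$.
\item[(iii)] In~{\rm (ii)}, the measure~$\rho$ is unique if~$\I$ is a convex body, if~$\I$ is a cylinder and~$\rho_0 \neq 0$, or if~$\I$ is a torus and~$\supp \rho_0$ contains two points at distance one.
\end{itemize}
\end{Thm}

We next return to the sphere. There we always multiply a minimizing probability measure by~$1/\Sact_{\min}(\tau)$ and call the resulting measure~$\rho$ a {\em rescaled minimizer}. Let~$\Lambda_2$, $\Lambda_8$ and~$\Lambda_{24}$ be the triangular, the~$E_8$ and the Leech lattice, scaled to have minimal distance one. Their numbers of points per unit volume are
\[ n_2 = 2/\sqrt{3}\:, \qquad n_8 = 2^4\:, \qquad n_{24}=2^{24}\:. \]

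\begin{Def}
Let~$R>0$ and~$0<\varepsilon<1/2$. A point~$p \in \Sigma_\tau$ is {\bf{$(R, \varepsilon)$-crystalline}} if the affine tangent space at~$p$ contains a congruent copy~$\Lambda$ of~$\Lambda_d$ such that
\begin{align*}
\dist(x, \Lambda) &< \varepsilon && \text{for all } x \in M \cap B_R(p)\:, \\
\big| \rho(B_\varepsilon(\lambda)) - 1 \big| &< \varepsilon && \text{for all } \lambda \in \Lambda \cap B_R(p)\:.
\end{align*}
Here balls and distances are those of~$\R^{d+1}$.
\end{Def}

\begin{Thm} {\bf{(Crystallization)}} \label{thm-sphere}
Let~$d \in \{2,8,24\}$, and fix~$R$ and~$\varepsilon$. Then
\[ \lim_{\tau \to \infty} |\Sigma_\tau|\: \Sact_{\min}(\tau) = \frac{1}{n_d} \:, \]
where~$|\,.\,|$ is the surface measure. Moreover, the fraction of~$\Sigma_\tau$ which is not $(R, \varepsilon)$-crystalline tends to zero, uniformly for all rescaled minimizers. If~$d=2$ and~$\tau \geq 10$, this fraction is at most~$C(R, \varepsilon)\, \tau^{-2/3}$, and
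\beq \label{twosided}
\frac{2 \pi}{\sqrt{3}}\, \tau^2 - C\, \tau^{4/3} \;\leq\; \frac{1}{\Sact_{\min}(\tau)} \;\leq\; \frac{2 \pi}{\sqrt{3}}\, \tau^2 + 6 \:.
\eeq
\end{Thm}

In both theorems the competitors are arbitrary measures. The concentration at points, the equality of the weights and the lattice structure all result from minimizing the action.

Our last result concerns the causal action principle on~$\C^2$ when only the trace is prescribed. Based on numerical evidence, Finster, Jonsson and Kilbertus~\cite{numerics} conjectured that minimizers with~$m$ points become {\em discrete Dirac spheres} as~$m \to \infty$, meaning that they consist of equally spaced points on a single sphere with~$\tau \to \infty$. By Theorem~\ref{thm-sphere}, dense packings are indeed asymptotically optimal on each such sphere. Nevertheless, the conjecture is false.

\begin{Thm} \label{thm-free}
Consider the causal action in spin dimension one for probability measures on the operators of trace one on~$\C^2$, normalized as in~\cite{numerics}. Its infimum is~$1/8$. This is also the limit, as~$m \to \infty$, of the infimum over measures supported at~$m$ points at most. In contrast, the minimum over measures supported on the operators with eigenvalues~$(1 \pm \tau)/2$ tends to~$\sqrt{3}/(4 \pi) = 0.1378\ldots$ as~$\tau \to \infty$.
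\end{Thm}

We now relate these results to the literature on crystallization (for a survey see~\cite{blanc}). The theorems in~\cite{heitmann, theil} treat particles with a hard or stiff core and an attractive well, and~\cite{bourne} treats an interaction defined by optimal transport. Functionals of the form~\eqref{Sdef} describe particles with a bounded interaction at infinite density. In this context, S\"ut\H{o} treated the step potential~\cite{suto} and a class of potentials in one dimension~\cite{suto1d}; for the causal variational principle on the circle see~\cite{support}. The recent preprint~\cite{universal} proves that the triangular lattice is optimal for completely monotone functions of the squared distance, a class which does not contain~\eqref{Lflat}. A sharp Fourier bound for planar packings is constructed in~\cite{certificate}. We use neither of these results.

In two dimensions, our proofs are elementary and have two main steps. The first replaces a measure by a finite set of points, in the spirit of the theorem of Motzkin and Straus for graphs~\cite{motzkin}. The second extends Oler's packing inequality~\cite{oler} to sets without a minimal distance; as in the proof of that inequality by Folkman and Graham~\cite{folkman}, we work with triangulations. In dimensions~$8$ and~$24$, the essential input is the auxiliary functions of~\cite{viazovska, ckmrv}, which we show to lie below the Lagrangian. The dimensions three and four remain open, as does the conjecture in~\cite{numerics} for spin dimension two.

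Section~\ref{sec-reduce} contains the reduction to finite sets, and Section~\ref{sec-packing} the packing inequality. In Section~\ref{sec-unique} we combine them to prove Theorem~\ref{thm-flat}. Sections~\ref{sec-sphere} and~\ref{sec-free} are devoted to Theorems~\ref{thm-sphere} and~\ref{thm-free}, respectively. We conclude with examples in Section~\ref{sec-examples}.

\section{Reduction to Finite Sets} \label{sec-reduce}
\subsection{The Euler-Lagrange Equations}
We write~$\L\rho(x) = \int \L(x,y)\, d\rho(y)$. The inner variational principle has a minimizer for every external potential, and every minimizer satisfies the Euler-Lagrange (EL) equations
\beq \label{EL}
\L \rho + \phi \geq 1 \quad \text{on } \I\:, \qquad \L \rho + \phi = 1 \quad \text{on } \supp \rho
\eeq
(see~\cite[Theorem~3.8 and Proposition~2.2]{cauchy}). For~$\phi=0$, it follows that the action of a minimizer equals~$-\rho(\I)$. Likewise, by~\cite[Lemma~3.4]{support}, a rescaled minimizer on the sphere satisfies
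\beq \label{ELsphere}
\L_\tau \rho \geq 1 \quad \text{on } \Sigma_\tau\:, \qquad \L_\tau \rho = 1 \quad \text{on } M\:, \qquad \rho(\Sigma_\tau) = 1/\Sact_{\min}(\tau) \:.
\eeq
In both cases, the task is therefore to bound the total volume from above.

\subsection{A Bound for the Volume}
We introduce the two pair potentials
\[ V(r) = (1-r)_+ \qquad \text{and} \qquad W(r) = \frac{(1-r^2)_+}{1+r^2} \:, \]
and write~$W(x,y)$ for~$W(\dist(x,y))$, and similarly for~$V$. Then
\beq \label{VW}
\L = \frac{2W}{1+W}\:, \qquad W(r)-V(r) = \frac{r\,(1-r)_+^2}{1+r^2} \geq 0 \:.
\eeq
For a finite set or tuple~$X=(x_1, \ldots, x_n)$ we set
\[ \Phi_W(X) = n - \sum_{i<j} W(x_i, x_j) \:, \]
and we define~$\Phi_V(X) \geq \Phi_W(X)$ in the same way.

\begin{Prp} \label{prp-round}
Let~$\mu \neq 0$ be a finite positive measure on a compact metric space with~$\L \mu \leq 1$ on~$M := \supp \mu$. Then there is a finite set~$X=\{x_1, \ldots, x_n\} \subset M$ with the following properties. The numbers~$\kappa_i := \sum_{j \neq i} W(x_i, x_j)$ are smaller than one, the function
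\beq \label{hdef}
h := \sum_{i=1}^n w_i\, \L(x_i, .\,) \qquad \text{with} \qquad w_i := 1-\frac{\kappa_i}{2}
\eeq
satisfies~$h \geq 1$ on~$M$, and
\beq \label{round}
\mu(M) \leq \int h\: d\mu \leq \Phi_W(X) \:.
\eeq
\end{Prp}
\begin{proof}
We maximize~$\Phi_W$ over all finite tuples in~$M$, allowing repetitions. Deleting an entry with~$\kappa_i \geq 1$ does not decrease~$\Phi_W$. If all~$\kappa_i<1$, a set of diameter at most~$1/2$ contains at most two entries, because~$W(1/2)>1/2$. Such tuples therefore have bounded length. By compactness, there is a maximizer~$X$ with all~$\kappa_i<1$. Its entries are distinct because~$W(0)=1$.

Fix~$y \in M$ and set~$v_i = W(x_i,y)$ and~$u = \sum_i v_i$. Neither appending~$y$ to~$X$ nor replacing~$x_i$ by~$y$ increases~$\Phi_W$. Hence
\[ u \geq 1 \qquad \text{and} \qquad \kappa_i \leq u - v_i \:. \]
We claim that~$2 u w_i \geq 1+v_i$. If~$u \geq 1+v_i$, this follows from~$w_i > 1/2$. Otherwise,
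\[ 2 u w_i \geq u\, (2+v_i-u) = 1+v_i + (u-1)(1+v_i-u) \geq 1+v_i \:. \]
Using~\eqref{VW}, we conclude that
\[ h(y) = \sum_i \frac{2 w_i\, v_i}{1+v_i} \geq \sum_i \frac{v_i}{u} = 1 \:. \]
Finally, $\int h\, d\mu = \sum_i w_i\, \L\mu(x_i) \leq \sum_i w_i = \Phi_W(X)$.
\end{proof}

\section{A Packing Inequality without Minimal Distance} \label{sec-packing}
\subsection{Delaunay Complexes}
\begin{Def}
A {\bf{Delaunay complex}} is a finite collection of non-degenerate Euclidean triangles in which some sides of equal length are glued in pairs, such that the two angles opposite to a glued pair have sum at most~$\pi$. The remaining sides are called {\bf{free}}.
\end{Def}
We use the notation~$\bar{r} = \min(r,1) = 1-V(r)$. For a triangle~$T$ with area~$|T|$ and sides~$a,b,c$, and for a Delaunay complex, we define the {\em defects}
\[ \delta(T) = \frac{4}{\sqrt{3}}\, |T| + 2 - \bar{a} - \bar{b} - \bar{c}\:, \qquad
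\Delta = \sum_T \delta(T) + \sum_{\text{free sides } r} (r-1)_+ \:. \]
A single triangle may have negative defect. This is not so for the complex as a whole.

\begin{Prp} \label{prp-defect}
Every Delaunay complex satisfies~$\Delta \geq 0$, with equality if and only if all its triangles are equilateral with side length one.
\end{Prp}

For the proof we split~$\delta(T)$ into contributions of the sides. If the side~$r_i$ is opposite to the angle~$\alpha_i$, then~$4|T| = \sum_i r_i^2 \cot \alpha_i$, and thus
\beq \label{Gdef}
\delta(T) = \sum_{i=1}^3 G(r_i, \alpha_i) \qquad \text{with} \qquad G(r, \alpha) := \frac{r^2}{\sqrt{3}}\, \cot \alpha + \frac{2 \alpha}{\pi} - \bar{r} \:.
\eeq
We also set~$\gamma(r) = \arcsin \min(1, \sqrt{3}\, r/2)$.

\begin{Lemma} \label{lemma-G}
For every~$r>0$, the function~$G(r,.\,)$ is strictly decreasing and non-negative on the interval~$(0, \gamma(r)]$.
\end{Lemma}
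\begin{proof}
On this interval we have~$r/\sin \alpha \geq 2/\sqrt{3}$, so that
\[ \partial_\alpha G = \frac{2}{\pi} - \frac{r^2}{\sqrt{3}\, \sin^2 \alpha} \leq \frac{2}{\pi} - \frac{4}{3 \sqrt{3}} < 0 \:. \]
It remains to consider~$\alpha = \gamma(r)$. If~$r \geq 2/\sqrt{3}$, we get~$G(r, \pi/2)=0$. Otherwise~$r = (2/\sqrt{3}) \sin \gamma$, and~$G(r, \gamma)$ equals
\[ g(\gamma) = \frac{2}{3 \sqrt{3}}\, \sin 2\gamma + \frac{2 \gamma}{\pi} - \min \Big( 1, \frac{2}{\sqrt{3}}\, \sin \gamma \Big) \:. \]
This function vanishes at~$0$, $\pi/3$ and~$\pi/2$. It is clearly concave on~$[\pi/3, \pi/2]$. It is also concave on~$[0, \pi/3]$, where~$g'' = \frac{2}{\sqrt{3}} \sin \gamma\, (1 - \frac{8}{3} \cos \gamma) \leq 0$. Hence~$g \geq 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp-defect}]
A complex of unit equilateral triangles obviously has~$\Delta=0$. For the other assertions we use induction on the number of triangles, starting with the empty complex. We call~$T$ {\em large} if its circumradius~$R_T$ exceeds~$1/\sqrt{3}$, and {\em small} otherwise.

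Suppose first that a large triangle~$T$ has an obtuse angle~$\theta$ whose opposite side~$c$ is free. We remove~$T$. The only new free sides are those which were glued to~$a$ or~$b$. Therefore~$\Delta$ decreases by at least
\[ \delta(T) + (c-1)_+ - (a-1)_+ - (b-1)_+ \;\geq\; \frac{4}{\sqrt{3}}\, |T| - (a+b-c) \:. \]
The law of cosines gives~$4|T| = (a+b-c)(a+b+c) \tan(\theta/2)$, and
\[ (a+b+c) \tan(\theta/2) > 2c \tan(\theta/2) = 8 R_T \sin^2(\theta/2) > 4 R_T > \sqrt{3} \:. \]
Thus the decrease is strictly positive, and the induction hypothesis yields~$\Delta>0$.

Now assume that there is no such triangle. For a small triangle,
\beq \label{small}
\frac{4}{\sqrt{3}}\, |T| = \frac{abc}{\sqrt{3}\, R_T} \geq \bar{a} \bar{b} \bar{c}\:, \qquad \text{so that} \qquad
\delta(T) \geq (1-\bar{a})(1-\bar{b}) + (1-\bar{c})(1-\bar{a}\bar{b}) \geq 0 \:.
\eeq
If~$\delta(T)=0$, then~$R_T=1/\sqrt{3}$ and two sides have length one. In this case~$T$ is equilateral.

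It remains to show that if large triangles are present, the sum of their defects is strictly positive. We use~\eqref{Gdef}. Let~$r$ be a side of a large triangle and~$\alpha$ the opposite angle, so that~$\sin \alpha < \sqrt{3}\, r/2$. If~$\alpha \leq \pi/2$, Lemma~\ref{lemma-G} gives~$G(r, \alpha) \geq 0$, with strict inequality if~$\alpha < \pi/2$. If~$\alpha > \pi/2$, the side is glued to a side with opposite angle~$\beta \leq \pi - \alpha$. Since~$\sin \beta \leq \sin \alpha$, the neighboring triangle is also large. As~$\pi-\alpha < \gamma(r)$, Lemma~\ref{lemma-G} gives
\[ G(r, \alpha) + G(r, \beta) \geq G(r, \alpha) + G(r, \pi-\alpha) = 2 - 2\bar{r} \geq 0 \:. \]
The pairs formed in this way are disjoint, so the total sum is non-negative. Finally, consider a side of minimal length among all sides of large triangles. Its opposite angle is acute. It belongs to none of the above pairs, because an obtuse triangle has two sides which are strictly shorter than the third. Hence its contribution is strictly positive.
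\end{proof}

\subsection{Triangulated Surfaces and Flat Domains}
Suppose that a Delaunay complex triangulates a compact surface with area~$A$, boundary length~$P$ and Euler characteristic~$\chi$. If there are~$n$ vertices, $t$ triangles and~$b$ boundary edges, Euler's formula reads~$2n = 2\chi + t + b$. Writing~$\delta(T) = \frac{4}{\sqrt{3}} |T| - 1 + \sum_i V(r_i)$ and using~$(r-1)_+ - V(r) = r-1$ on the boundary, we obtain
\beq \label{euler}
\frac{\Delta}{2} = \frac{2}{\sqrt{3}}\, A + \frac{P}{2} + \chi - \Big( n - \sum_{\text{edges } e} V(|e|) \Big) \:.
\eeq

\begin{Thm} \label{thm-oler}
Every finite subset~$X$ of a flat domain~$\I$ satisfies the inequality
\[ \# X - \sum_{\{x,y\} \subset X,\; x \neq y} \big(1 - \dist(x,y) \big)_+ \;\leq\; N(\I) \:, \]
with equality if and only if the counting measure of~$X$ is a crystal.
\end{Thm}
For a convex body and points with mutual distances at least one, this is Oler's inequality~\cite{oler}.
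\begin{proof}
The left side is~$\Phi_V(X)$, and we may assume that~$X \neq \varnothing$. Let~$\tilde{X} \subset K$ be the preimage of~$X$ and~$K'$ its convex hull. If~$K'$ has no interior points, then~$K'/\Gamma$ is a segment in a convex body or a closed geodesic in a cylinder, of length at most~$P/2$. Keeping only pairs of consecutive points and using~$1-V(r) \leq r$, we get~$\Phi_V(X) \leq P/2 + \chi < N(\I)$.

Otherwise~$\I' = K'/\Gamma$ is a flat domain of the same topological type. By monotonicity of area and perimeter, $N(\I') \leq N(\I)$, with equality only if~$K'=K$. The Delaunay decomposition of~$K'$ with vertex set~$\tilde{X}$ is $\Gamma$-invariant. Triangulating its cells equivariantly and passing to the quotient gives a Delaunay complex which triangulates~$\I'$. Since the non-zero elements of~$\Gamma$ are longer than two, an edge of length less than one realizes the distance between two distinct points of~$X$, and different such edges belong to different pairs. Hence~\eqref{euler} and Proposition~\ref{prp-defect} give
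\[ \Phi_V(X) \leq N(\I') - \Delta/2 \leq N(\I) \:. \]
In the case of equality, $K$ is triangulated by unit equilateral triangles with vertex set~$\tilde{X}$. Any two of them are joined by a chain of triangles with common edges, so they belong to one regular tiling. This tiling is $\Gamma$-invariant because~$\tilde{X}$ is. Conversely, for a crystal~\eqref{euler} gives~$\Phi_V(X) = \#X = N(\I)$.
\end{proof}

\section{Uniqueness Results} \label{sec-unique}
\subsection{Measures of Maximal Volume}
If~$y$ lies in a unit equilateral triangle with vertices~$x_1, x_2, x_3$ and center~$c$, then
\beq \label{triangle}
\sum_{i=1}^3 \L(x_i,y) = 2 - 3\,|y-c|^2 > 1 \qquad \text{unless~$y$ is a vertex}\:.
\eeq

\begin{Prp} \label{prp-volume}
Let~$\rho$ be a finite positive measure on a flat domain~$\I$ with~$\L \rho \leq 1$ on~$\supp \rho$. Then~$\rho(\I) \leq N(\I)$, with equality if and only if~$\rho$ is a crystal.
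\end{Prp}
\begin{proof}
We may assume that~$\rho \neq 0$. Proposition~\ref{prp-round} and Theorem~\ref{thm-oler} give
\[ \rho(\I) \leq \int h\: d\rho \leq \Phi_W(X) \leq \Phi_V(X) \leq N(\I) \:. \]
If equality holds throughout, then~$X$ is the support of a crystal, and all the weights~$w_i$ equal one. By~\eqref{triangle}, we have~$h>1$ on~$\I \setminus X$. Thus~$\rho$ is supported on~$X$. Each of its atoms has mass at most one, and~$\rho(\I) = N(\I) = \#X$. Hence~$\rho$ is the counting measure of~$X$. Conversely, every crystal has volume~$N(\I)$ by Theorem~\ref{thm-oler}.
\end{proof}

\subsection{Solving the Initial Value Problem}
\begin{proof}[Proof of Theorem~\ref{thm-flat}]
By~\eqref{EL}, Proposition~\ref{prp-volume} applies to every minimizer, whatever the external potential. For~$\phi=0$ the action of a minimizer is minus its volume. Hence~$\Sact_\I[\rho,0] \geq -N(\I)$ for all~$\rho$, and equality forces~$\rho$ to be a crystal. Conversely, a crystal satisfies~$\L\rho=1$ on its support and thus attains the bound. Since~$\Sact_\I[\rho, \phi] = \Sact_\I[\rho,0] + 2\int \phi\, d\rho$, this proves~(i).

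By~(i), the pairs described in~(ii) solve the initial value problem, and they are precisely the solutions of problem~(A). They have volume~$N(\I)$. By Proposition~\ref{prp-volume}, no solution has a larger volume, and for every solution with this volume~$\rho$ is a crystal. In this case~\eqref{EL} shows that~$\phi$ vanishes on~$\supp \rho$. This settles problem~(C). All these pairs have the same action, which settles problem~(D).

For~(iii), note that a regular tiling is determined by one vertex and the direction of one edge. For a convex body, both are given by the boundary. For a cylinder, the boundary gives the direction, and~$\rho_0$ gives a vertex. For a torus, the two points at distance one determine an edge.
\end{proof}

\section{Crystallization on the Sphere} \label{sec-sphere}
Throughout this section, $\rho$ is a rescaled minimizer on~$\Sigma = \Sigma_\tau$ with~$\tau \geq 10$. Distances are measured in~$\R^{d+1}$, and~$C$ denotes constants which depend only on~$d$.

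\subsection{Preparatory Considerations}
The lower bound for the volume comes from a classical construction of packings on the sphere (cf.~\cite{habicht}).

\begin{Lemma} \label{lemma-lower}
We have~$\rho(\Sigma) \geq n_d\, |\Sigma|\, (1 - C \tau^{-2/3})$.
\end{Lemma}
\begin{proof}
The normalized counting measure of~$n$ points with mutual distances at least one has action~$1/n$, so that~$\rho(\Sigma) \geq n$. To construct such points, we may assume that~$\tau$ is large. Set~$l = \tau^{2/3}$ and choose a maximal $l$-separated set~$Z \subset \Sigma$. It has at most~$C (\tau/l)^d$ points, and the Voronoi cell of~$z \in Z$ lies in~$B_l(z)$. Let~$\Omega_z$ be the set of points in this cell which have distance at least one from all other cells. Each omitted point lies within distance one of one of at most~$C$ hyperplanes through the center of~$\Sigma$. Thus the omitted part of the cell has measure at most~$C l^{d-1}$.

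The orthogonal projection of~$\Omega_z$ to the tangent space at~$z$ is injective, does not increase distances, and has Jacobian at least~$1 - C l^2/\tau^2$. By averaging, some translate of~$\Lambda_d$ has at least~$n_d\, (1-C l^2/\tau^2)\, |\Omega_z|$ points in the image. Lifting these points to~$\Sigma$ for all~$z$, we obtain a $1$-separated set with at least~$n_d\, |\Sigma|\, (1 - C l^2/\tau^2 - C/l)$ points.
\end{proof}

By~\eqref{ELsphere}, we have~$\rho(B_{1/2}(x)) \leq 2$ for~$x \in M$. Therefore,
\beq \label{local}
\rho(B_1(x)) \leq C \qquad \text{for all } x \in \R^{d+1} \:.
\eeq
Consider sequences~$\tau_k \to \infty$ and~$p_k \in \Sigma_{\tau_k}$ and rescaled minimizers~$\rho_k$. We apply Euclidean motions which take~$p_k$ to the origin and the tangent space to~$\R^d \times \{0\}$. By~\eqref{local}, a subsequence of~$(\rho_k)$ converges vaguely to a measure~$\xi$ on~$\R^d$, which we call a {\em local limit}. The functions~$\L_{\tau_k} \rho_k$ are uniformly Lipschitz and thus converge locally uniformly to~$\L\xi$. Consequently,
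\beq \label{limitEL}
\L\xi(x) = 1 \qquad \text{if~$x$ is an accumulation point of a sequence } x_k \in \supp \rho_k \:.
\eeq
In particular, $\L\xi = 1$ on~$\supp \xi$. We shall combine this with the inequality
\beq \label{strict}
\sum_{\lambda \in \Lambda_d} \L(\lambda, y) > 1 \qquad \text{for all } y \in \R^d \setminus \Lambda_d \:.
\eeq
For~$d=2$ it follows from~\eqref{triangle}, and for~$d=8, 24$ it is proved in Lemma~\ref{lemma-Q}.

\begin{Lemma} \label{lemma-limit}
If~$\rho_k$ converges in the above sense to the counting measure of a congruent copy~$\Lambda$ of~$\Lambda_d$, then~$p_k$ is $(R, \varepsilon)$-crystalline for all large~$k$.
\end{Lemma}
\begin{proof}
Vague convergence gives~$\rho_k(B_\varepsilon(\lambda)) \to 1$ for every~$\lambda \in \Lambda$. By~\eqref{limitEL} and~\eqref{strict}, the supports can accumulate only at points of~$\Lambda$.
\end{proof}

\subsection{The Minimal Action in Two Dimensions}
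Let~$d=2$ and~$\mu = (1-\tau^{-2})\, \rho$. Then~$\L\mu \leq \L_\tau \rho = 1$ on~$M$, and Proposition~\ref{prp-round} provides a set~$X \subset M$ and a function~$h$. We also choose a maximal subset~$Y \subset X$ with mutual distances at least~$4/5$. Every point of~$\Sigma$ has distance less than one from~$M$, because~$\L_\tau \rho \geq 1$. Every point of~$M$ has distance less than one from~$X$, because~$h \geq 1$. Hence
\beq \label{dense}
\dist(p, Y) < 3 \qquad \text{for all } p \in \Sigma \:.
\eeq
In particular, neither~$X$ nor~$Y$ lies in a closed hemisphere.

\begin{Lemma} \label{lemma-hull}
Let~$Z \subset \Sigma$ be a finite set which lies in no closed hemisphere. Triangulating the faces of its convex hull gives a Delaunay complex with vertex set~$Z$, whose defect satisfies
\[ 0 \leq \frac{\Delta(Z)}{2} \leq N_\tau - \Phi_V(Z) \qquad \text{with} \qquad N_\tau := \frac{2\pi}{\sqrt{3}}\, \tau^2 + 2 \:. \]
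\end{Lemma}
\begin{proof}
The center~$o$ of~$\Sigma$ is an interior point of the convex hull. Consider an edge of length~$r$ with midpoint~$m$ and opposite angles~$\alpha_1, \alpha_2$. Let~$e_1, e_2$ be the unit vectors orthogonal to the edge which point into the two adjacent triangles. The circumcenter of each triangle is the orthogonal projection of~$o$ to its plane. Therefore,
\[ \frac{r}{2}\, \cot \alpha_i = \langle o-m, e_i \rangle = |o-m|\, \cos \varphi_i \:, \]
where~$\varphi_i$ is the angle between~$o-m$ and~$e_i$. The vector~$o-m$ is orthogonal to the edge and points into the convex hull. Thus~$\varphi_1 + \varphi_2$ is the dihedral angle, which is at most~$\pi$. It follows that~$\cot \alpha_1 + \cot \alpha_2 \geq 0$, i.e.\ $\alpha_1+\alpha_2 \leq \pi$. The surface of the convex hull has area at most~$|\Sigma| = \pi \tau^2$. Now apply Proposition~\ref{prp-defect} and~\eqref{euler} with~$P=0$ and~$\chi=2$.
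\end{proof}

Choosing~$Z=X$, we obtain
\beq \label{chain}
(1-\tau^{-2})\, \rho(\Sigma) = \mu(\Sigma) \leq \int h\: d\mu \leq \Phi_W(X) \leq \Phi_V(X) \leq N_\tau \:.
\eeq
For~$\tau \geq 10$ this gives the upper bound in~\eqref{twosided}. The lower bound is Lemma~\ref{lemma-lower}.

\subsection{The Local Structure in Two Dimensions}
By Lemma~\ref{lemma-lower}, the total gap~$\mathcal{E} := N_\tau - \mu(\Sigma)$ in~\eqref{chain} is at most~$C \tau^{4/3}$. We now distribute this gap over the sphere. By~\eqref{VW}, we have~$W(r)-V(r) \geq r/50$ for~$r \leq 4/5$. Hence~\eqref{chain} implies that
\beq \label{gap1}
\int (h-1)\: d\mu \leq \mathcal{E} \qquad \text{and} \qquad \sum_{x \in X \setminus Y} \dist(x,Y) \leq 50\, \mathcal{E} \:.
\eeq
Moreover, keeping for each~$x \in X \setminus Y$ only the interaction with a nearest point of~$Y$, we see that~$\Phi_V(X) \leq \Phi_V(Y) + \sum_{x \in X \setminus Y} \dist(x,Y)$. Thus Lemma~\ref{lemma-hull} yields
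\beq \label{gap2}
\Delta(Y) \leq 102\, \mathcal{E} \:.
\eeq

\begin{Lemma} \label{lemma-edges}
There is a continuous function~$\psi \geq 0$ on~$[4/5, \infty)$, independent of~$\tau$ and~$\rho$, which vanishes only at~$r=1$ and is constant for~$r \geq 2/\sqrt{3}$, such that
\[ \Delta(Y) \geq 2 \sum_{\text{\rm edges } e} \psi(|e|) \:. \]
\end{Lemma}
\begin{proof}
For an edge of length~$r$ with opposite angles~$\alpha$ and~$\beta$, set~$\theta = (\alpha+\beta)/2 \leq \pi/2$. If there are~$t$ triangles, there are~$3t/2$ edges, and the mean value of~$\theta$ over the edges is~$\pi/3$. Therefore,
\[ \frac{\Delta(Y)}{2} = \sum_{\text{edges}} \bigg( \frac{r^2}{\sqrt{3}}\: \frac{\cot \alpha + \cot \beta}{2} + \frac{4}{3\sqrt{3}} \Big( \theta - \frac{\pi}{3} \Big) + \frac{2}{3} - \bar{r} \bigg) \:. \]
We have~$\cot \alpha + \cot \beta = \sin 2\theta / (\sin \alpha \sin \beta) \geq 2 \cot \theta$. After using this estimate, the summand is minimal at~$\theta = \gamma(r)$. Let~$\psi(r)$ be its minimal value. Then~$\psi(1)=0$, and~$\psi$ is constant for~$r \geq 2/\sqrt{3}$. On~$(1, 2/\sqrt{3})$ we have~$\psi' = \frac{4}{3} \cos \gamma(r) > 0$. On~$(4/5, 1)$ we have~$\psi' = \frac{4}{3} \cos \gamma(r) - 1 < 0$, because~$\cos^2 \gamma(r) \leq 13/25 < 9/16$.
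\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sphere} for~$d=2$]
We introduce the positive measure
\[ \nu = (h-1)\, \mu + \sum_{x \in X \setminus Y} \dist(x,Y)\: \delta_x + \sum_{\text{edges } \{y,y'\}} \psi(|y-y'|)\: (\delta_y + \delta_{y'}) \:, \]
where the edges are those of the complex of~$Y$. By~\eqref{gap1}, \eqref{gap2} and Lemma~\ref{lemma-edges}, we have~$\nu(\Sigma) \leq C \tau^{4/3}$. We claim that there is~$k = k(R, \varepsilon)$ such that
\beq \label{claim}
\tau \geq k \quad \text{and} \quad \nu(B_k(p)) \leq 1/k \qquad \Longrightarrow \qquad \text{$p$ is $(R, \varepsilon)$-crystalline}\:.
\eeq
This implies the theorem. Namely, by Fubini's theorem, the set of points~$p$ with~$\nu(B_k(p))>1/k$ has area at most~$\pi k^3\, \nu(\Sigma)$, and the range~$\tau<k$ is covered by increasing~$C(R, \varepsilon)$.

If~\eqref{claim} fails for every~$k$, we obtain a sequence of non-crystalline points with a local limit~$\xi$, along which~$\nu_k \to 0$ on bounded sets. Passing to a subsequence, the sets~$Y_k$ converge locally to a $4/5$-separated set~$Y_\infty \subset \R^2$, which is non-empty by~\eqref{dense}.

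We first identify~$Y_\infty$. The lengths of all edges with an endpoint in a given bounded set tend to one. The neighbors of a vertex form a cycle of at least three distinct points. Hence for every~$y \in Y_\infty$, the unit circle around~$y$ contains a cycle of at least three distinct points of~$Y_\infty$ with consecutive distances one. Such a cycle is a regular hexagon. By separation, the circle contains no other points of~$Y_\infty$, so that the hexagons around neighboring points fit together. Therefore~$Y_\infty$ contains a congruent copy~$\Lambda$ of~$\Lambda_2$. Every point of the plane has distance at most~$1/\sqrt{3} < 4/5$ from~$\Lambda$, and thus~$Y_\infty = \Lambda$.

Next, the second term in~$\nu_k$ shows that on bounded sets, $X_k$ consists of clusters which shrink to the points of~$\Lambda$. Since~$\kappa_i<1$, for large~$k$ each cluster has one or two points. The interaction~$W$ between different clusters tends to zero. Thus the weights in~\eqref{hdef} tend to~$1$ in a cluster with one point and to~$1/2$ in a cluster with two points. It follows that~$h_k \to \sum_{\lambda \in \Lambda} \L(\lambda, .\,)$ locally uniformly.

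Finally, since~$(h_k-1)\, \mu_k \to 0$ on bounded sets, \eqref{strict} shows that~$\xi$ is supported on~$\Lambda$. As~$Y_k \subset \supp \rho_k$, we know from~\eqref{limitEL} that~$\xi(\{\lambda\}) = \L\xi(\lambda) = 1$ for all~$\lambda \in \Lambda$. This contradicts Lemma~\ref{lemma-limit}.
\end{proof}

\subsection{The Dimensions Eight and Twenty-Four}
Let~$d \in \{8, 24\}$, and set~$r_8=\sqrt{2}$ and~$r_{24}=2$, so that~$n_d = r_d^{\,d}$. After rescaling, the results in~\cite{viazovska} and~\cite[Section~4]{ckmrv} provide a real radial Schwartz function~$f$ on~$\R^d$ with the following properties:
\begin{itemize}
\item[(a)] $f(0)=1$, $\hat{f}(0) = \int f = 1/n_d$ and~$\hat{f} \geq 0$. Moreover, $\hat{f}$ vanishes at the non-zero points of the dual lattice of~$\Lambda_d$.
\item[(b)] For~$|x| \geq 1$ we have~$f(x) \leq 0$, with equality only if~$|r_d\, x|^2 \in 2\Z$.
\end{itemize}

\begin{Lemma} \label{lemma-Q}
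The function~$Q(x) := (1-|x|^2)_+ - f(x)$ is non-negative. If~$Q(x)=0$ and~$x \neq 0$, then~$|x| \geq 1$ and~$|r_d\, x|^2 \in 2\Z$. Moreover, \eqref{strict} holds.
\end{Lemma}
\begin{proof}
For the first two assertions, it suffices to show that~$f(r) < 1-r^2$ for~$0<r<1$. The restriction of~$f$ to a three-dimensional subspace is the Fourier transform of a rotation invariant probability density. Hence there is a probability measure~$\sigma$ on~$(0, \infty)$ with
\[ \frac{1-f(r)}{r^2} = \int_0^\infty s^2\, J(rs)\: d\sigma(s) \:, \qquad J(t) := \frac{t - \sin t}{t^3} \:. \]
We have~$t^4 J'(t) = 3 \sin t - t\, (2+\cos t)$. This is negative for~$t>0$, because
\[ \frac{d}{dt} \Big( t - \frac{3 \sin t}{2+\cos t} \Big) = \Big( \frac{1-\cos t}{2+\cos t} \Big)^2 \:. \]
Therefore~$(1-f(r))/r^2 > 1-f(1) \geq 1$ for~$0<r<1$, as desired.

Poisson summation and~(a) give~$\sum_{\lambda \in \Lambda_d} f(y-\lambda) = 1$ for all~$y$. Thus the sum in~\eqref{strict} is at least one. If it were equal to one for some~$y \notin \Lambda_d$, then~$Q(y-\lambda)=0$ and hence~$|y-\lambda| \geq 1$ for all~$\lambda$. But then the sum would vanish.
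\end{proof}

The last step of the following proof adapts the uniqueness argument for periodic packings in~\cite[Section~8]{cohn+elkies}.

\begin{proof}[Proof of Theorem~\ref{thm-sphere} for~$d=8$ and~$d=24$]
It suffices to prove the assertions along a subsequence of any given sequence of rescaled minimizers with~$\tau_k \to \infty$. We place the spheres tangent to~$\R^d$ at the origin and rotate each minimizer about the center of its sphere by a Haar distributed rotation. The measures satisfying~\eqref{local} form a compact metrizable space in the vague topology. By the theorems of Prokhorov and Skorokhod, we may thus assume that these random measures converge almost surely to a random local limit~$\xi$. Every translation of~$\R^d$ is a locally uniform limit of rotations of the spheres. Hence the law of~$\xi$ is translation invariant. By~\eqref{local} and Lemma~\ref{lemma-lower}, its intensity is
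\[ n := \E\, \xi\big([0,1)^d \big) = \lim_{k \to \infty} \frac{\rho_k(\Sigma_{\tau_k})}{|\Sigma_{\tau_k}|} \geq n_d \:. \]

Set~$q = \E \int_{[0,1)^d} (Q * \xi)\, d\xi \geq 0$. Since~$\L\xi=1$ on~$\supp \xi$, we have $\E \int_{[0,1)^d} (f * \xi)\, d\xi = n-q$. Let~$\eta_T$ be the restriction of the signed measure~$\xi - n\, dx$ to the cube~$[0,T)^d$. As~$\hat{f} \geq 0$,
\[ 0 \leq \lim_{T \to \infty} \frac{1}{T^d}\: \E \iint f(x-y)\: d\eta_T(x)\, d\eta_T(y) = n - q - \frac{n^2}{n_d} \:. \]
Here the boundary terms vanish in the limit by~\eqref{local} and the rapid decay of~$f$. We conclude that~$n=n_d$ and~$q=0$. The first identity gives the asymptotics of~$\Sact_{\min}$. The second shows that almost surely, $Q(x-y)=0$ for all~$x,y \in Z := \supp \xi$. By Lemma~\ref{lemma-Q}, the set~$Z$ is $1$-separated. Since~$\L\xi=1$ on~$Z$, the measure~$\xi$ is the counting measure of~$Z$.

Let~$Z'$ be the smallest coset of an additive subgroup of~$\R^d$ which contains~$Z$ (with~$Z'=\varnothing$ if~$Z=\varnothing$). All squared distances in~$r_d Z$ are even integers. By polarization, $r_d Z'$ is a translate of an even integral lattice, possibly of lower rank. The Gram determinant of such a lattice is a positive integer. Therefore~$Z'$ has density at most~$n_d$, with equality only if the lattice has rank~$d$ and is unimodular. The random set~$Z'$ is uniformly separated and has a translation invariant law, so its intensity is the expectation of its density. On the other hand, it contains~$Z$, which has intensity~$n_d$. Thus almost surely~$Z=Z'$, and~$r_d Z$ is a translate of an even unimodular lattice with minimal length at least~$r_d$. Up to isometry, the only such lattices are~$E_8$ and the Leech lattice~\cite{splag}.

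By Lemma~\ref{lemma-limit}, almost surely the origin is $(R, \varepsilon)$-crystalline for all large~$k$. Hence the probability that it is crystalline tends to one. This probability is the crystalline fraction of~$\Sigma_{\tau_k}$.
\end{proof}

\section{The Causal Action without Prescribed Eigenvalues} \label{sec-free}
\subsection{The Lagrangian}
Following~\cite[Section~3]{numerics}, let~$\F$ be the set of Hermitian $2 \times 2$-matrices of trace one with at most one positive and at most one negative eigenvalue. The causal Lagrangian is~$\L_{\mathrm{c}}(x,y) = \frac{1}{2} (|\lambda_1| - |\lambda_2|)^2$, where~$\lambda_1, \lambda_2$ are the eigenvalues of~$xy$. We denote the corresponding action~\eqref{Sdef} by~$\Sact_{\mathrm{c}}$. In terms of the Pauli matrices, we write
\[ x = \frac{1}{2} \Big( 1 + \frac{u \cdot \vec{\sigma}}{s} \Big) \:, \quad y = \frac{1}{2} \Big( 1 + \frac{v \cdot \vec{\sigma}}{t} \Big)
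\qquad \text{with} \quad u,v \in S^2\:, \quad s,t \in (0,1] \:. \]
If~$\vartheta$ is the angle between~$u$ and~$v$, then by~\cite[Lemma~3.1]{numerics},
\beq \label{Lc}
\L_{\mathrm{c}}(x,y) = \frac{\D_+}{8 s^2 t^2} \qquad \text{with} \qquad \D = s^2 + t^2 + 2st \cos \vartheta - \sin^2 \vartheta \:.
\eeq
For~$s=t=1/\tau$, this equals~$\tau^2/2$ times the Lagrangian~\eqref{Ltau}, evaluated at~$\tau u/2$ and~$\tau v/2$. Thus the last statement of Theorem~\ref{thm-free} follows from~\eqref{twosided}.

\subsection{The Lower Bound}
Let~$\omega$ be the normalized area measure on~$S^2$. To~$x \in \F$ we associate the cap~$C_x = \{ z \in S^2 : |z-u| < s \}$. It satisfies~$\omega(C_x) = s^2/4$.

\begin{Lemma} \label{lemma-caps}
For all~$x,y \in \F$, we have~$16\, \omega(C_x \cap C_y) \leq \D_+$.
\end{Lemma}
\begin{proof}
Write~$s = 2 \sin(a/2)$ and~$t = 2\sin(b/2)$, where the angular radii may be assumed to satisfy~$0 < b \leq a \leq \pi/3$. For~$\vartheta \geq a+b$ the caps are disjoint. For~$\vartheta \leq a-b$ their intersection has constant area, whereas~$\D$ is decreasing in~$\vartheta$. We may therefore assume that~$a-b \leq \vartheta < a+b$. We set
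\[ c = \frac{a+b}{2}\:, \quad p = 2 \sin \frac{c}{2}\:, \quad q = \sin \frac{\vartheta}{2}\:, \quad \eta = \sin \frac{a-b}{4}\:, \quad \zeta = \frac{q}{p} \:. \]
Then~$\eta \leq q < \sin c \leq p \leq 1$ and~$\sin^2 c = p^2 - p^4/4$. The identities~$(s+t)^2 = 4p^2 (1-\eta^2)$ and~$st = p^2 - 4\eta^2$ give
\beq \label{Dpq}
\D = 4\, (1-q^2)(p^2-q^2) + 4 \eta^2\, (4q^2 - p^2) \:.
\eeq

We use a great circle through~$u$ and~$v$ as the equator. A cap of angular radius~$a$ centered on the equator meets the parallel at height~$z$, where~$|z| < \sin a$, in an arc of half-angle~$\varphi_a(z) = \arccos(\cos a/\sqrt{1-z^2})$. The derivative~$\partial_a \varphi_a = \sin a/\sqrt{\sin^2 a - z^2}$ is non-increasing in~$a$. Hence~$\varphi_a + \varphi_b \leq 2 \varphi_c$ for~$|z| < \sin b$, and
\[ \omega(C_x \cap C_y) \leq H(\vartheta) := \frac{1}{4\pi} \int_{-\sin c}^{\sin c} \big( 2\varphi_c(z) - \vartheta \big)_+\: dz \:. \]
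The function~$H$ is convex, with~$H(0) = p^2/4$ and~$H(2c)=0$.

Suppose that~$\zeta \leq 1/2$. Convexity and the inequalities~$\vartheta \geq 2q$ and~$c \leq \pi p/3$ yield~$16 H \leq 4p^2 (1 - 3\zeta/\pi)$. On the other hand, since~$\eta \leq q \leq \zeta$, it follows from~\eqref{Dpq} that
\[ \frac{\D}{4p^2} \geq (1-\zeta^2)^2 - \zeta^2 (1-4\zeta^2) = 1 - \zeta\, (3\zeta - 5\zeta^3) \geq 1 - \frac{2\zeta}{\sqrt{5}} \geq 1 - \frac{3\zeta}{\pi} \:. \]

Now suppose that~$\zeta \geq 1/2$. Considering~$H$ as a function of~$q$, we have
\[ -\frac{dH}{dq} = \frac{\sqrt{\sin^2 c - q^2}}{\pi\, (1-q^2)} \leq \frac{p}{\pi} \:, \]
because~$p^2 (1-q^2)^2 - (\sin^2 c - q^2) = (p^2/2 - q^2)^2 + (1-p^2)(q^2-q^4) \geq 0$. Therefore~$16 H \leq (16 p/\pi)(\sin c - q)$. On the other hand, using~$q^2 (p^2-q^2) \leq p^4/4$ in~\eqref{Dpq}, as well as~$\sin c \geq \sqrt{3}\, p/2$ and~$q \geq p/2$, we obtain
\[ \D \geq 4\, (\sin^2 c - q^2) \geq 2\, (\sqrt{3}+1)\, p\, (\sin c - q) \:. \]
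Since~$2(\sqrt{3}+1) > 16/\pi$, the result follows.
\end{proof}

Let~$g_x$ be the characteristic function of~$C_x$ multiplied by~$4/s^2$, so that~$\int g_x\, d\omega = 1$. By Lemma~\ref{lemma-caps} and~\eqref{Lc}, we have~$8 \L_{\mathrm{c}}(x,y) \geq \int g_x\, g_y\, d\omega$. Hence every probability measure~$\rho$ on~$\F$ satisfies
\beq \label{eighth}
8\, \Sact_{\mathrm{c}}[\rho] \geq \int_{S^2} \Big( \int_\F g_x\: d\rho(x) \Big)^2 d\omega \geq \Big( \int_{S^2} \int_\F g_x\: d\rho(x)\: d\omega \Big)^2 = 1 \:.
\eeq

\subsection{A Minimizing Sequence}
\begin{proof}[Proof of Theorem~\ref{thm-free}]
In view of~\eqref{eighth}, it remains to construct finitely supported measures whose action is arbitrarily close to~$1/8$. Let~$0<\varepsilon<1$. By Vitali's covering theorem, there are finitely many disjoint caps of angular radius at most~$\varepsilon$ in the open upper hemisphere which cover at least the fraction~$1-\varepsilon$ of its area. We add their antipodal images. Let~$u_i$ be the centers and~$a_i$ the angular radii of all these caps, and let~$x_i \in \F$ be the matrix with parameters~$u_i$ and~$s_i = \sin a_i$. For the pair~$(x_i, x_j)$, the function~$\D$ factorizes as
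\[ \D = \big( \cos \vartheta - \cos(a_i+a_j) \big) \big( \cos \vartheta + \cos(a_i-a_j) \big) \:. \]
Let~$i \neq j$. The first factor is non-positive, because the caps are disjoint. The second factor vanishes if the caps are antipodal. Otherwise, each cap is disjoint from the antipodal image of the other. Then~$\pi - \vartheta \geq a_i+a_j$, and the second factor is non-negative. Thus~$\L_{\mathrm{c}}(x_i, x_j)=0$ for~$i \neq j$, whereas~$\L_{\mathrm{c}}(x_i, x_i) = 1/(2 s_i^2)$.

We give~$x_i$ a weight proportional to~$s_i^2$. The resulting probability measure has action~$(2 \sum_i s_i^2)^{-1}$. The $i$-th cap has normalized area~$\sin^2(a_i/2)$, and therefore
\[ \sum_i s_i^2 = 4 \sum_i \cos^2 \frac{a_i}{2}\: \sin^2 \frac{a_i}{2} \geq 4\, (1-\varepsilon) \cos^2 \frac{\varepsilon}{2} \:. \]
Letting~$\varepsilon \to 0$ concludes the proof.
\end{proof}

The ratio of the two constants in Theorem~\ref{thm-free} is~$\pi/\sqrt{12}$, the density of the best packing of equal discs. Prescribing the eigenvalues forces all caps to have the same size, whereas caps of different sizes can fill the gaps.

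\section{Examples} \label{sec-examples}
\subsection{Hexagons and the Infinite Crystal}
Let~$\I$ be a regular hexagon of integer side length~$k$. By Theorem~\ref{thm-flat}, the inner variational principle with~$\phi=0$ has exactly one minimizer, namely the counting measure of the~$3k^2+3k+1$ lattice points in~$\I$.

Now let~$\rho$ be the counting measure of~$\Lambda_2$, and let~$\tilde{\rho} \neq \rho$ be a locally finite positive measure which agrees with~$\rho$ outside a compact set. Choose a lattice hexagon~$\I$ which contains all points at distance at most one from this set. Then all interactions affected by the variation take place in~$\I$, and~$\Sact_\I[\tilde{\rho}|_\I,0] > \Sact_\I[\rho|_\I,0]$. Thus the triangular lattice is a strict minimizer of infinite volume under all compactly supported variations.

\subsection{A Closed Universe}
For integers~$k \geq 3$ and~$j \geq 1$, consider the cylinder
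\[ \I = (\R/k\Z) \times \big[0, j\sqrt{3}/2 \big] \:, \]
where we regard the second coordinate as time. Here~$N(\I) = k\,(j+1)$, and the crystals form a one-parameter family of spatial translates. Let~$\rho_0 = c\, \delta_x$ with~$0<c \leq 1$ and~$x$ a point at time zero. Exactly one crystal is compatible with these initial data, and it is the unique measure solving the problems~(A), (C) and~(D). If~$j$ is increased, the new solution extends the previous one. Thus one point at time zero determines the optimal space-time for all later times.

\subsection{Cluster Crystals}
Suppose that~$\I$ carries a crystal, and let~$x_1, \ldots, x_n \in \I$ be arbitrary points with~$n = j\, N(\I)$ for an integer~$j \geq 1$. Applying Theorem~\ref{thm-flat}~(i) to the measure~$j^{-1} \sum_a \delta_{x_a}$ gives
\[ \sum_{a<b} \big( 1 - \dist(x_a, x_b)^2 \big)_+ \geq \frac{j\,(j-1)}{2}\: N(\I) \:. \]
Equality holds if and only if the points occupy the sites of a crystal, with~$j$ points at each site. This determines all ground states of~$n$ particles with the pair potential~\eqref{Lflat}. It is a two-dimensional analog, for a continuous potential, of the results on superimposed particles in~\cite{suto, suto1d}.

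\end{document}
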